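\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bj}{\bar{j}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bJ}{\bar{J}}
\newcommand{\p}{\partial}
\newcommand{\pbp}{\partial\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A direct estimate for the $(p,p)$-form Monge-Amp\`ere equation]
{A direct estimate for the Monge-Amp\`ere equation for positive $(p,p)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of George's theorem that the complex Monge-Amp\`ere
equation for positive $(p,p)$-forms on a compact K\"ahler manifold is solvable
for all $1\leq p<n$. One application of the maximum principle bounds
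$\Delta u+|\p u|^2$ by $Ce^{A(u-\inf u)}$, and the $C^0$, gradient and
second-order estimates all follow from this inequality. The reason is that the
bad terms in the Laplacian estimate and in the gradient estimate cancel each
other. No blow-up argument, Liouville theorem or stability estimate is needed.

\medskip
\noindent{\em Mathematical Subject Classification (MSC2020):} 35J60, 32W20, 58J05.
\end{abstract}

\maketitle

\section{Introduction}

For the complex Monge-Amp\`ere equation on a compact K\"ahler manifold, the
Laplacian of a solution can be bounded by a short maximum principle computation.
For most related equations the known arguments are much less direct. In this
paper we show that a computation of the classical kind is enough for the
Monge-Amp\`ere equation for $(p,p)$-forms introduced by George \cite{George24}.

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let
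$1\leq p<n$, and put $N=\binom np$. A smooth real $(p,p)$-form $\Omega$ is called
positive if its $N\times N$ coefficient matrix $(\Omega_{I\bJ})$ is
positive-definite. It then has a volume form $\mu_\Omega$, with local density
$\det(\Omega_{I\bJ})^{\frac{n}{pN}}$. For a real function $u$ write
\[
\Omega_u=\Omega+\sqrt{-1}\,\pbp u\wedge\omega^{p-1}.
\]
We give a new proof of the main theorem of \cite{George24}.

\begin{theorem}[George]\label{main-theorem}
Let $\Omega$ be a positive $(p,p)$-form and $F$ a smooth function on
$(M,\omega)$. There is exactly one pair $(u,b)\in C^\infty(M)\times\mathbb R$
such that
\begin{equation}\label{main-pde}
\mu_{\Omega_u}=e^{F+b}\omega^n,\qquad \Omega_u>0,\qquad \sup_M u=0 .
\end{equation}
\end{theorem}

The form $\Omega$ need not be closed, and no curvature assumption is made. When
$p=1$ and $\Omega$ is closed, this is the theorem of Yau \cite{Yau78}. The case
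$p=n-1$ was studied by Fu-Wang-Wu \cite{FWW10} and settled by Tosatti-Weinkove
\cite{TW17}. Other operators on $(p,p)$-forms are treated by George-Guan
\cite{GG24}.

The proofs in \cite{TW17} and \cite{George24} have three parts. The first is a
$C^0$ estimate. The second is an estimate
$\sup|\pbp u|\leq C(1+\sup|\p u|^2)$ of Hou-Ma-Wu type \cite{HMW10}. The third is
a gradient estimate, obtained by blowing up and proving a Liouville theorem as in
Dinew-Ko\l odziej \cite{DK17}; see also Sz\'ekelyhidi \cite{Szekelyhidi18}. For
general $p$ the second part is especially long, because $\Omega_u$ cannot be
diagonalized by a choice of coordinates. We replace all three parts by the
following estimate.

\begin{theorem}\label{estimate-theorem}
Let $u$ be a smooth solution of $\mu_{\Omega_u}=e^F\omega^n$ with $\Omega_u>0$.
There are constants $A\geq1$ and $C$, depending only on $(M,\omega)$, $\Omega$
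and an upper bound for $|F|_{C^2}$, such that
\begin{equation}\label{main-estimate}
|\pbp u|+|\p u|^2\leq Ce^{A(u-\inf_M u)}\quad\text{on }M.
\end{equation}
\end{theorem}

Here is the idea. Let $H$ be the complex Hessian of $u$, and let
$\langle\cdot,\cdot\rangle$ be the inner product defined by the linearized
operator. If one tries the test function $\log(C+\Delta u)-Au$, the third-order
terms leave behind a single uncontrolled term, which comes from
\[
(n-p)A^2\re\langle H\p u,\p u\rangle .
\]
If one tries $\log|\p u|^2-Au$ instead, the uncontrolled term comes from
\[
-2A\re\langle H\p u,\p u\rangle .
\]
Neither has a sign, but their ratio is a negative constant. They therefore cancel
when the two estimates are carried out together, for the function
\[
\log\Big(C+\Delta u+\frac{(n-p)A}{2}\,|\p u|^2\Big)-Au .
\]
This cancellation is the new ingredient. We work with wedge and contraction
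operators, so that $\Omega_u$ never has to be diagonalized and the indices never
have to be split into cases.

The other ingredients are borrowed. Lemma \ref{laplacian-lemma} is a version of
the Cauchy-Schwarz argument of Aubin \cite{Aubin78} and Yau \cite{Yau78}. The
identities \eqref{id-trace} and \eqref{id-div} on which it rests appear in index
form in \cite[Section 4.1]{George24}. Lemma \ref{gradient-lemma} follows the
gradient estimate of B\l ocki \cite{Blocki09}, and the term $1/u$ in our final
test function is due to Phong-Sturm \cite{PS09}. A sum of the form
$\Delta u+|\nabla u|^2$ was used by S.~Chen \cite{Chen05} to bound first and
second derivatives together for equations from conformal geometry. The passage
from an exponential bound to a $C^0$ bound goes back to \cite{Yau78}; see also
\cite{TW10}.

Recently Chu-Liu \cite{CL26}, Guo-Song \cite{GS26} and Huang-Zhang-Zhang
\cite{HZZ26} found ways to bound the gradient without a Liouville theorem. Their
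results concern symmetric functions of the eigenvalues of a $(1,1)$-form, and so
do not cover \eqref{main-pde} in general. Their gradient bounds also start from a
uniform modulus of continuity, obtained from a stability estimate. The proof of
Theorem \ref{estimate-theorem} does not use even a bound for the oscillation of
$u$.

Section \ref{prelim} contains the linear algebra, and Section \ref{second} the
proof of Theorem \ref{estimate-theorem}. The last two sections deduce Theorem
\ref{main-theorem}, using only linear elliptic theory and the Evans-Krylov
theorem. The geometric flows of \cite{George24} are not considered here.

\section{Preliminaries}\label{prelim}

\subsection{\bf Endomorphism associated to a $(p,p)$-form:}
In local coordinates write
$\Omega=p!(\sqrt{-1})^{p^2}\sum\Omega_{I\bJ}\,dz_I\wedge d\bar z_J$, where $I,J$
are increasing multi-indices of length $p$. Put
$\kappa=\binom{n-1}{p-1}=\frac{pN}{n}$. The volume form of a positive form is
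\[
\mu_\Omega=\det(\Omega_{I\bJ})^{1/\kappa}\prod_{i=1}^n\sqrt{-1}\,dz_i\wedge d\bar z_i .
\]

Let $\Lambda^q$ be the bundle of $(q,0)$-forms. Pointwise calculations are made in
a unitary frame $e_1,\dots,e_n$ of $\Lambda^1$, so that
$\omega=\sqrt{-1}\sum e_i\wedge\bar e_i$. We identify the form
$(p-1)!(\sqrt{-1})^{p^2}\sum P_{I\bJ}\,e_I\wedge\bar e_J$ with the endomorphism
$e_J\mapsto\sum_I P_{I\bJ}e_I$ of $\Lambda^p$. This identification is independent
of the frame and commutes with the Levi-Civita connection $\nabla$. Denote by $X$,
$U$ and $Z=X+U$ the Hermitian endomorphisms corresponding to $\Omega$,
$\sqrt{-1}\,\pbp u\wedge\omega^{p-1}$ and $\Omega_u$. Since
$\mu_{\Omega_u}=(p^{-N}\det Z)^{1/\kappa}\omega^n/n!$, the equation in Theorem
\ref{estimate-theorem} is
\begin{equation}\label{pde}
\log\det Z=f,\qquad Z>0,
\end{equation}
with $f=\kappa(F+\log n!)+N\log p$.

\subsection{\bf Notation and commutation formulas:}
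Subscripts on functions denote covariant derivatives,
$\Delta u=\sum u_{k\bk}$, and $|\p u|^2=\sum|u_k|^2$. The complex Hessian acts on
$\Lambda^1$ by $(H\xi)_i=\sum_j u_{i\bj}\xi_j$. For a linear map, $|\cdot|$ is the
Hilbert-Schmidt norm. Until the end of Section \ref{zero}, $u$ is a smooth
solution of \eqref{pde}, and $C$ denotes a positive constant depending only on
$(M,\omega)$, $\Omega$ and an upper bound for $|f|_{C^2}$. We write $O(a)$ for a
quantity of norm at most $Ca$. Since $\omega$ is K\"ahler,
\begin{equation}\label{commute}
\begin{aligned}
u_{i\bj k}&=u_{k\bj i}, & u_{\bk i\bj}&=u_{i\bj\bk},\\
u_{ki\bj}&=u_{i\bj k}+O(|\p u|), &\qquad u_{i\bj k\bk}&=u_{k\bk i\bj}+O(|H|).
\end{aligned}
\end{equation}

\subsection{\bf Wedge and contraction:}
For $\xi\in\Lambda^1$ let $\ve(\xi)=\xi\wedge\cdot$. Put $\ve_i=\ve(e_i)$, and let
$\iota_i=\ve_i^*$ be its adjoint. Then $\ve_i\ve_j=-\ve_j\ve_i$ and
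$\iota_j\ve_k+\ve_k\iota_j=\delta_{jk}$. From
$\omega^{p-1}=(p-1)!(\sqrt{-1})^{(p-1)^2}\sum_{|K|=p-1}e_K\wedge\bar e_K$ we get
\[
\sqrt{-1}\,\pbp u\wedge\omega^{p-1}
=(p-1)!(\sqrt{-1})^{p^2}\sum_{i,j,K}u_{i\bj}\,(\ve_ie_K)\wedge\overline{(\ve_je_K)} .
\]
In other words,
\[
U=\sum_{i,j}u_{i\bj}\,\ve_i\iota_j .
\]
We use this formula to define $U$ on every $\Lambda^q$. In a frame with
$He_i=\lambda_ie_i$ it reads $Ue_I=\lambda_Ie_I$, where
$\lambda_I=\sum_{i\in I}\lambda_i$.

\begin{lemma}\label{algebra-lemma}
The following identities hold on $\Lambda^{p-1}$.
\begin{align}
\ve(\xi)U&=U\ve(\xi)-\ve(H\xi),\label{id-comm}\\
\sum_k\iota_kU\ve_k&=\Delta u+(n-p)U,\label{id-trace}\\
\sum_k(\nabla_kU)\ve_k&=\ve(\p\Delta u).\label{id-div}
\end{align}
\end{lemma}

\begin{proof}
We have $\ve_i\iota_j\ve_k=\delta_{jk}\ve_i+\ve_k\ve_i\iota_j$. Multiplying by
$u_{i\bj}\xi_k$ and summing gives \eqref{id-comm}. Multiplying by $u_{i\bj k}$ and
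summing gives \eqref{id-div}, because $u_{i\bj k}$ is symmetric in $i,k$ and
$\ve_k\ve_i$ is antisymmetric. The left side of \eqref{id-trace} does not depend
on the unitary frame, so we may take $H$ diagonal. It then multiplies $e_K$, for
$|K|=p-1$, by
$\sum_{k\notin K}(\lambda_K+\lambda_k)=\Delta u+(n-p)\lambda_K$.
\end{proof}

\subsection{\bf The linearized operator:}
The linearization of $\log\det Z$ is
\[
Lv=\sum_{i,j}G^{i\bj}v_{i\bj},\qquad G^{i\bj}=\tr(Z^{-1}\ve_i\iota_j).
\]
Put $T=\tr Z^{-1}$. For linear maps $P,R:\Lambda^q\to\Lambda^p$ define the
Hermitian inner product
\[
\langle P,R\rangle=\tr(R^*Z^{-1}P),\qquad
\|P\|^2=\langle P,P\rangle\leq T|P|^2 .
\]
For $\xi,\eta\in\Lambda^1$ we regard $\ve(\xi),\ve(\eta)$ as maps
$\Lambda^{p-1}\to\Lambda^p$, and abbreviate
\[
\langle\xi,\eta\rangle=\langle\ve(\xi),\ve(\eta)\rangle
=\sum_{i,j}G^{i\bj}\xi_i\bar\eta_j,\qquad \|\xi\|^2=\langle\xi,\xi\rangle .
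\]
Taking $e_1$ parallel to $\xi$ shows that $|\ve(\xi)|^2=\kappa|\xi|^2$. Hence
\begin{equation}\label{ellipticity}
\frac{|\xi|^2}{\tr Z}\leq\|\xi\|^2\leq\kappa T|\xi|^2 .
\end{equation}
In particular $L$ is elliptic and $G^{i\bj}=O(T)$. Fix $\alpha>0$ with
$X\geq\alpha$ on $M$. Then
\begin{equation}\label{Lu}
-Lu=\tr(Z^{-1}X)-N\geq\alpha T-N .
\end{equation}
Since the eigenvalues of $Z$ have product $e^f$, we also have
\begin{equation}\label{T-bounds}
1\leq CT,\qquad \tr Z\leq CT^{N-1}.
\end{equation}

Finally, put $C_0=1+\sup_M\tr X$ and $S=C_0+\Delta u$. Then
\begin{equation}\label{S-bounds}
1\leq S\leq C_0+\tr Z,\qquad |Z|+|H|\leq CS .
\end{equation}
Indeed, $0<\tr Z=\tr X+\kappa\Delta u$ gives the bounds for $S$, and also
$|Z|\leq\tr Z\leq\kappa S$. So $|U|\leq CS$ on $\Lambda^p$. As $p<n$, each
$\lambda_i-\lambda_j$ is a difference of two eigenvalues of $U$ on $\Lambda^p$.
Together with $\sum\lambda_i=S-C_0$, this bounds $H$.

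\section{Second-order and gradient estimates}\label{second}

Put $\rho=1+|\p u|^2$. We bound $LS$ and $L\rho$ from below, in both cases by the
inequality
\begin{equation}\label{square}
\|P\|^2\geq2\re\langle P,R\rangle-\|R\|^2 .
\end{equation}
The bounds involve an arbitrary covector $\xi$, which is chosen at the end.

\subsection{The term $LS$}

\begin{lemma}\label{laplacian-lemma}
At every point and for every $\xi\in\Lambda^1$,
\[
LS\geq2\re\langle\p S,\xi\rangle-S\|\xi\|^2+(n-p)\re\langle H\xi,\xi\rangle
-CST-C\mathcal E,
\]
where $\mathcal E=|\xi|^2+(1+|\xi|)\sqrt T\,\|\xi\|$.
\end{lemma}

\begin{proof}
Write $Z_k=\nabla_kZ$, so that $\nabla_{\bk}Z=Z_k^*$. Differentiating \eqref{pde}
twice gives
\[
\Delta f=\sum_{i,j,k}G^{i\bj}u_{i\bj k\bk}
+\sum_k\tr(Z^{-1}\nabla_{\bk}\nabla_kX)-\sum_k\tr(Z^{-1}Z_k^*Z^{-1}Z_k).
\]
By \eqref{commute}, \eqref{T-bounds} and \eqref{S-bounds}, it follows that
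\[
LS\geq\sum_k\|Z_kZ^{-1/2}\|^2-CST .
\]
Apply \eqref{square} with $P=Z_kZ^{-1/2}$ and $R=\ve(\xi)\iota_kZ^{1/2}$, and sum
over $k$. By the cyclic property of the trace,
\begin{equation}\label{third-order}
\sum_k\|Z_kZ^{-1/2}\|^2\geq
2\re\Big\langle\sum_kZ_k\ve_k,\ \ve(\xi)\Big\rangle
-\Big\langle\ve(\xi)\sum_k\iota_kZ\ve_k,\ \ve(\xi)\Big\rangle .
\end{equation}
Since $Z-U=X$ and $\nabla X$ are bounded, Lemma \ref{algebra-lemma} gives
\begin{align*}
\sum_kZ_k\ve_k&=\ve(\p S)+O(1),\\
\ve(\xi)\sum_k\iota_kZ\ve_k&=S\ve(\xi)+(n-p)\,\ve(\xi)U+O(|\xi|)\\
&=S\ve(\xi)-(n-p)\,\ve(H\xi)+(n-p)\,Z\ve(\xi)+O(|\xi|).
\end{align*}
Insert these in \eqref{third-order} and take real parts. In the term containing
$Z\ve(\xi)$ the factors $Z^{-1}$ and $Z$ cancel, so
$\langle Z\ve(\xi),\ve(\xi)\rangle=\kappa|\xi|^2$. The error terms contribute at
most $C(1+|\xi|)\sqrt T\,\|\xi\|$, by the Cauchy-Schwarz inequality and
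$\|P\|\leq\sqrt T\,|P|$.
\end{proof}

\subsection{The term $L\rho$}

\begin{lemma}\label{gradient-lemma}
At every point and for all $\xi\in\Lambda^1$ and $m\in\mathbb R$,
\[
L\rho\geq2\re\langle\p\rho,\xi\rangle-(1+m^2)\rho\|\xi\|^2
-2(1+m)\re\langle H\p u,\xi\rangle-C\rho T .
\]
\end{lemma}

\begin{proof}
Let $\theta_k=\sum_iu_{ki}e_i$ and $\eta_k=\sum_iu_{i\bk}e_i$. Then
\[
\sum_ku_k\eta_k=H\p u,\qquad \sum_ku_{\bk}\theta_k=\p\rho-H\p u .
\]
Differentiating \eqref{pde} once gives
$\sum_{i,j}G^{i\bj}u_{i\bj k}=f_k-\tr(Z^{-1}\nabla_kX)=O(T)$. So by
\eqref{commute},
\begin{align*}
L\rho&=\sum_k\big(\|\theta_k\|^2+\|\eta_k\|^2\big)
+\sum_{i,j,k}G^{i\bj}\big(u_{ki\bj}u_{\bk}+u_ku_{\bk i\bj}\big)\\
&\geq\sum_k\big(\|\theta_k\|^2+\|\eta_k\|^2\big)-C\rho T .
\end{align*}
Apply \eqref{square} to the pairs $(\theta_k,\,u_k\xi)$ and
$(\eta_k,\,-mu_{\bk}\xi)$, and sum over $k$:
\begin{align*}
\sum_k\|\theta_k\|^2&\geq2\re\langle\p\rho-H\p u,\xi\rangle-|\p u|^2\|\xi\|^2,\\
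\sum_k\|\eta_k\|^2&\geq-2m\re\langle H\p u,\xi\rangle-m^2|\p u|^2\|\xi\|^2 .
\end{align*}
Adding these proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{estimate-theorem}}

Add a constant to $u$ so that $\inf_Mu=2$. For a constant $A\geq1$ to be chosen,
set
\[
B=\frac{(n-p)A}{2},\qquad W=S+B\rho,\qquad Q=\log W-Au+\frac1u .
\]
Until $A$ is chosen, the constants $C$ are independent of it. We compute at a
point $z_0$ where $Q$ attains its maximum. There $\p Q=0$, that is,
\begin{equation}\label{critical}
\xi:=\frac{\p W}{W}=A(1+m)\,\p u,\qquad\text{where }m:=\frac1{Au^2}\leq\frac14 .
\end{equation}
Use this $\xi$ and this $m$ in the two lemmas, and add Lemma
\ref{laplacian-lemma} to $B$ times Lemma \ref{gradient-lemma}. By
\eqref{critical} and the choice of $B$,
\[
(n-p)H\xi=2B(1+m)H\p u ,
\]
so \emph{the two terms containing $H$ cancel}. Since
$\p S+B\,\p\rho=W\xi$ and $B\rho\leq W$, what remains is
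\[
LW\geq(1-m^2)W\|\xi\|^2-CWT-C\mathcal E .
\]
We have $L\log W=LW/W-\|\xi\|^2$. By \eqref{Lu} and $A\leq A+u^{-2}\leq2A$, we
also have
\[
L\Big(-Au+\frac1u\Big)\geq\alpha AT-2AN+\frac{2\|\p u\|^2}{u^3}.
\]
Therefore
\begin{equation}\label{LQ}
0\geq LQ\geq\frac{2\|\p u\|^2}{u^3}-m^2\|\xi\|^2-\frac{C\mathcal E}{W}
+(\alpha A-C)T-2AN .
\end{equation}

The second and third terms on the right are lower order. As $(1+m)^2<2\leq u$,
\[
m^2\|\xi\|^2=\frac{(1+m)^2}{u^4}\|\p u\|^2\leq\frac{\|\p u\|^2}{u^3}.
\]
As $W\geq A\rho/2$, we have $(1+|\xi|)^2\leq8A^2\rho\leq16AW$. Also
$\|\xi\|\leq2A\|\p u\|$. Hence
\[
\frac{C\mathcal E}{W}\leq CA+CA^{3/2}\|\p u\|\sqrt{\frac TW}
\leq CA+\frac{\|\p u\|^2}{2u^3}+\frac{CA^3u^3}{W}\,T .
\]
So \eqref{LQ} gives, for a constant $C_1>0$ independent of $A$,
\begin{equation}\label{final}
\frac{\|\p u\|^2}{2u^3}+\Big(\alpha A-C_1-\frac{C_1A^3u^3}{W}\Big)T\leq C_1A .
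\end{equation}

Now fix $A=1+(C_1+2)/\alpha$. We claim that $W\leq Cu^3$ at $z_0$. This is clear
if $W\leq C_1A^3u^3$. Otherwise the coefficient of $T$ in \eqref{final} is at
least $1$, so that $T\leq C$ and $\|\p u\|^2\leq Cu^3$. Then $\tr Z\leq C$ by
\eqref{T-bounds}, $S\leq C$ by \eqref{S-bounds}, and $|\p u|^2\leq Cu^3$ by
\eqref{ellipticity}. This proves the claim.

The function $3\log t-At$ is bounded above for $t\geq2$, so the claim gives
$\sup_MQ=Q(z_0)\leq C$. Thus $W\leq Ce^{Au}$ on all of $M$. In view of
\eqref{S-bounds} and $\inf_M u=2$, this is \eqref{main-estimate}.\qed

\section{$C^0$ estimates}\label{zero}

\begin{proposition}\label{C0-proposition}
If $u$ solves \eqref{pde} and $\sup_Mu=0$, then
\[
|u|+|\p u|+|\pbp u|\leq C,\qquad C^{-1}\leq Z\leq C .
\]
\end{proposition}

\begin{proof}
Since $\Delta u\geq-C_0$, Green's formula at a maximum point of $u$ gives
$\int_M(-u)\,\omega^n\leq C$. By \eqref{main-estimate}, the function
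$v=e^{-A(u-\inf u)/2}$ satisfies $|\p v|\leq C$. It equals $1$ at a minimum point
of $u$, so $v\geq e^{-1}$ on a geodesic ball $D$ of radius $1/C$ about that point.
On $D$ we then have $u\leq\inf_Mu+2$. Hence
\[
\big(-\inf_Mu-2\big)\int_D\omega^n\leq\int_M(-u)\,\omega^n\leq C ,
\]
which bounds $u$. Now \eqref{main-estimate} bounds $\p u$, $\pbp u$ and $Z$, and
$\det Z=e^f$ bounds $Z$ from below.
\end{proof}

\section{Higher-order estimates and existence of solutions}

We use the Evans-Krylov theorem in the following form, which allows dependence on
the point \cite[Theorems 6.6 and 8.1]{CC95}.

\begin{theorem}[Evans, Krylov, Caffarelli]\label{EK}
Let $\Phi(Y,x)$ be defined for real symmetric $d\times d$ matrices $Y$ and for
$x$ in the unit ball $B_1\subset\mathbb R^d$. Assume that $\Phi$ is concave in
$Y$, and that for some $\nu\geq1$,
\begin{gather*}
\nu^{-1}\tr Y'\leq\Phi(Y+Y',x)-\Phi(Y,x)\leq\nu\tr Y'\quad\text{for }Y'\geq0,\\
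|\Phi(0,x)|\leq\nu,\qquad|\Phi(Y,x)-\Phi(Y,y)|\leq\nu(1+|Y|)|x-y| .
\end{gather*}
Then there are $\gamma\in(0,1)$ and $C'$, depending only on $d$ and $\nu$, such
that every $C^2$ solution of $\Phi(D^2u,x)=0$ in $B_1$ satisfies
$|u|_{C^{2,\gamma}(B_{1/2})}\leq C'(1+\sup_{B_1}|u|)$.
\end{theorem}

As in \cite{Wang12,TWWY15}, we apply it by extending our operator to all real
matrices. Take a holomorphic coordinate ball with a smooth unitary frame. There
$Z=X(x)+U(D^2u,x)$, where $U(Y,x)$ is linear in $Y$ and smooth in $x$. If
$Y\geq0$, then $U(Y,x)\geq0$ and $\tr U(Y,x)$ is comparable to $\tr Y$. With $C$
from Proposition \ref{C0-proposition}, define
\[
\Phi(Y,x)=\min_{C^{-1}\leq P\leq C}
\Big\{\tr\big(P\,(X(x)+U(Y,x))\big)-\log\det P-N\Big\}-f(x),
\]
where $P$ runs over Hermitian $N\times N$ matrices. This is a minimum of affine
functions of $Y$ which satisfy the hypotheses of Theorem \ref{EK} uniformly, so
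it satisfies them too. By the arithmetic-geometric mean inequality,
$\tr(PZ)-\log\det P-N\geq\log\det Z$, with equality at $P=Z^{-1}$. Hence
$\Phi(D^2u,x)=0$, and we obtain $|u|_{C^{2,\gamma}(M)}\leq C$. Differentiating
\eqref{pde} and applying the Schauder estimates \cite[Chapter 6]{GT} then bounds
every $C^k$ norm of $u$ in terms of the background data and the derivatives of
$f$.

\begin{proof}[Proof of Theorem \ref{main-theorem}]
Write $Z_u$ for the endomorphism associated to $\Omega_u$. We must solve
$\log\det Z_u=f+c$ with $Z_u>0$, where $c=\kappa b$. The following fact will be
used twice.
\begin{equation}\label{kernel}
\begin{gathered}
\text{If $(a^{i\bj})>0$ is continuous and $\textstyle\sum a^{i\bj}v_{i\bj}$ is a constant $a$ on $M$,}\\
\text{then $a=0$ and $v$ is constant.}
\end{gathered}
\end{equation}
Indeed, evaluating at a maximum and at a minimum of $v$ gives $a=0$, and then the
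strong maximum principle applies.

For $t\in[0,1]$ consider the equations
\begin{equation}\label{path}
\log\det Z_u=tf+(1-t)\log\det X+c,\qquad Z_u>0 .
\end{equation}
Let $\mathcal I$ be the set of $t$ for which there is a solution
$(u,c)\in C^\infty(M)\times\mathbb R$. It contains $0$, with $(u,c)=(0,0)$.

At a maximum of $u$ we have $Z_u\leq X$, and at a minimum $Z_u\geq X$. So any
solution of \eqref{path} has $|c|\leq\sup_M|f-\log\det X|$. Normalize
$\sup_Mu=0$. The estimates above then bound $u$ in every $C^k$, and bound $Z_u$
from below, uniformly in $t$. By the Arzel\`a-Ascoli theorem, $\mathcal I$ is
closed.

At a solution of \eqref{path}, the map $(u,c)\mapsto\log\det Z_u-c$ has derivative
\[
\Big\{v\in C^{2,\gamma}(M):\int_Mv\,\omega^n=0\Big\}\times\mathbb R\longrightarrow
C^{\gamma}(M),\qquad(v,a)\longmapsto Lv-a .
\]
The operator $L:C^{2,\gamma}\to C^\gamma$ is Fredholm of index zero, being joined
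to $\Delta$ by the elliptic operators $(1-s)L+s\Delta$. Removing one dimension
from the domain and adding another does not change the index, so the derivative
also has index zero. It is injective by \eqref{kernel}, hence invertible. The
implicit function theorem gives $C^{2,\gamma}$ solutions for nearby $t$, and these
are smooth by Schauder theory. So $\mathcal I$ is open, and therefore
$1\in\mathcal I$. This proves existence.

Finally, let $(u,c)$ and $(u',c')$ be two solutions at $t=1$. For $s\in[0,1]$ we
have $Z_{su+(1-s)u'}>0$; let $L_s$ be the corresponding linearized operator. Then
$\big(\int_0^1L_s\,ds\big)(u-u')=c-c'$. By \eqref{kernel}, $c=c'$ and $u-u'$ is
constant. The normalization $\sup_Mu=\sup_Mu'=0$ gives $u=u'$.
\end{proof}

\end{document}
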